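\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Massless phonons and force-free horizons\\ in nonisentropic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Phonons in a nonisentropic potential flow are known to carry an effective mass. A massless equation has been obtained for a special form of the pressure, with the entropy perturbation neglected. We remove both restrictions. For any equation of state and any potential flow in a stationary spacetime, sound obeys exactly the massless Klein-Gordon equation in an acoustic metric of the usual type, which is algebraic in the fluid variables and regular on the whole flow. In Minkowski spacetime we find all algebraic conformal factors with this property. As an application we construct exact transonic flows, with no external force and no nozzle, whose longitudinal sound waves obey any prescribed Regge-Wheeler equation, or the zero-momentum wave equation of a planar AdS$_5$ black hole, on the entire exterior and across the horizon.
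\end{abstract}

\section{Introduction}

Sound in an isentropic irrotational ideal fluid behaves as a massless scalar field in a curved spacetime \cite{unruh,visser,bilic,review}. For a relativistic fluid with velocity $u_\mu$ and sound speed $c_{\rm s}$, moving in a background metric $g_{\mu\nu}$, the effective metric is of the type
\begin{equation}
\Omega\,[g_{\mu\nu}-(1-c_{\rm s}^2)u_\mu u_\nu],
\label{type}
\end{equation}
where $\Omega$ is an algebraic function of the fluid variables.

Bili\'c and Nikoli\'c \cite{bn} extended this description to potential flows in which the specific entropy $s$ varies and the particle number is not conserved. They reached two conclusions. If the entropy perturbation is kept, the phonon acquires an effective mass, as found by Babichev, Mukhanov and Vikman \cite{bmv} in scalar field theory. If it is neglected, a massless equation results for pressures of the form
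\begin{equation}
p=\frac{F(wh(s))}{h(s)}-V(s),
\label{special}
\end{equation}
where $w$ is the specific enthalpy. Later applications have used the massive equation \cite{bz,bf}.

Here we show that neither the approximation nor the form (\ref{special}) is needed. Let $\xi^\mu$ be a timelike Killing vector of $g_{\mu\nu}$, for instance the time translation of the laboratory. Then $\delta s/(\xi^\mu s_{,\mu})$ is an exactly massless field in the metric (\ref{type}) with
\begin{equation}
\Omega=\frac{(p+\rho)(\xi^\mu u_\mu)^2}{c_{\rm s}},
\label{factor}
\end{equation}
where $\rho$ is the energy density. The flow itself may be time dependent and need have no symmetry. We also show that in Minkowski spacetime no other algebraic factor works, except for two explicit families of equations of state.

The argument draws on two known ideas. The first is that a conformal rescaling shifts the effective mass, which Hossenfelder and Zingg \cite{hz} exploited in analog gravity. To cancel a given mass in this way one must solve a wave equation, and the solution may have zeros at which the metric degenerates. The second is that spacetime symmetries generate zero modes. For homogeneous backgrounds this gives the Goldstone field of the effective theories of inflation and quintessence \cite{cheung,creminelli}, and it has also been used to study solitons \cite{endlich}. In a fluid the zero mode belonging to $\xi^\mu$ is the energy per particle, which cannot vanish however inhomogeneous the flow is.

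One motive of Ref.~\cite{bn} was to mimic a black hole (BH) without external forces. Existing models rely on an external potential or pressure \cite{hossenfelder,hz,bz,oliveira,bnext}, or on a shaped nozzle treated in the quasi-one-dimensional approximation \cite{akz}. The force-free Schwarzschild model of Ref.~\cite{bnschw} requires the singular limit $c_{\rm s}\to1$ and ends at the horizon. The planar model of Ref.~\cite{bn}, as we shall see, does not satisfy its equation of motion. Using the zero modes in reverse, we construct exact force-free flows with $c_{\rm s}<1$ and a regular horizon, whose longitudinal sound waves obey a prescribed BH wave equation.

Section \ref{flow} puts the fluid equations in a convenient form. Section \ref{metric} derives the massless wave equation and settles its uniqueness. The analog black holes are constructed in section \ref{planar}, and section \ref{conclude} sums up. An inequality needed in section \ref{planar} is proved in appendix \ref{positive}.

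\section{Nonisentropic flow}
\label{flow}

We use the signature $(+---)$ and measure all quantities in units of a fixed mass. The metric $g_{\mu\nu}$ is fixed and all fields are smooth.

\subsection{Thermodynamics}

The equation of state is a function $p(w,s)$, with $w>0$ and
\begin{equation}
dp=n\,dw-nT\,ds,\qquad \rho=nw-p,\qquad c_{\rm s}^2=\frac{n}{w\,n_w}.
\label{thermo}
\end{equation}
Here $n$ is the particle number density, $T$ is the temperature, and $n_w=\partial n/\partial w|_s$. We require only $n>0$ and $n_w>0$.

As in Ref.~\cite{bn}, the continuity equation is replaced by the law
\begin{equation}
u^\mu s_{,\mu}=wf(s).
\label{closure}
\end{equation}
The function $f$ is arbitrary, and since we deal with nonisentropic flows we take $f\neq0$. We may then label the entropy by
\begin{equation}
\theta=\int\frac{ds}{f(s)}
\label{theta}
\end{equation}
and regard $p$, $n$ and $\rho$ as functions of $w$ and $\theta$. A subscript $\theta$ denotes a derivative at fixed $w$. In particular, $p_\theta=-nTf$.

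\subsection{Equations of motion}

Without yet assuming a potential flow, define $A_\mu$ by
\begin{equation}
wu_\mu=\theta_{,\mu}+A_\mu .
\label{split}
\end{equation}
Equation (\ref{closure}) says that $u^\mu A_\mu=0$. By (\ref{thermo}) and the identity $u^\nu(wu_\nu)_{;\mu}=w_{,\mu}$, conservation of $T_{\mu\nu}=nwu_\mu u_\nu-pg_{\mu\nu}$ reads
\begin{equation}
wu_\mu(nu^\nu)_{;\nu}+nu^\nu(A_{\mu;\nu}-A_{\nu;\mu})-p_\theta\theta_{,\mu}=0 .
\end{equation}
We contract this with $u^\mu$ and substitute the result back. The fluid equations are then equivalent to
\begin{equation}
(nu^\mu)_{;\mu}=p_\theta ,
\label{eom}
\end{equation}
\begin{equation}
n\,\mathcal{L}_uA_\mu=-p_\theta A_\mu,\qquad u^\mu A_\mu=0,
\label{transport}
\end{equation}
where $\mathcal{L}_u$ is the Lie derivative along $u^\mu$.

\subsection{Potential flow}

Equation (\ref{transport}) is a homogeneous linear equation along each streamline, so $A_\mu$ stays zero if it is zero initially. The flows with $A_\mu=0$ are the potential flows of Ref.~\cite{bn}. For them $w^2=g^{\mu\nu}\theta_{,\mu}\theta_{,\nu}$, and (\ref{eom}) is the Euler-Lagrange equation of the Lagrangian $p(w,\theta)$.

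\section{Acoustic metric}
\label{metric}

Consider an arbitrary linear perturbation of a potential flow, and set
\begin{equation}
\chi=\delta\theta=\delta s/f,\qquad a_\mu=\delta A_\mu .
\end{equation}
From (\ref{transport}),
\begin{equation}
n\,\mathcal{L}_ua_\mu=-p_\theta a_\mu,\qquad u^\mu a_\mu=0 .
\label{advect}
\end{equation}
From (\ref{split}) we have $\delta w=u^\mu\chi_{,\mu}$, and hence
\begin{equation}
\delta(nu^\mu)=Z^{\mu\nu}\chi_{,\nu}+\frac nw a^\mu+n_\theta u^\mu\chi,
\qquad
\delta p_\theta=n_\theta u^\mu\chi_{,\mu}+p_{\theta\theta}\chi,
\end{equation}
where
\begin{equation}
Z^{\mu\nu}=\frac nw(g^{\mu\nu}-u^\mu u^\nu)+n_wu^\mu u^\nu .
\label{Z}
\end{equation}
In the linearization of (\ref{eom}) the terms $n_\theta u^\mu\chi_{,\mu}$ cancel, leaving
\begin{equation}
\mathcal{D}\chi\equiv(Z^{\mu\nu}\chi_{,\nu})_{;\mu}+M\chi=-\Big(\frac nw a^\mu\Big)_{;\mu},
\qquad M=(n_\theta u^\mu)_{;\mu}-p_{\theta\theta}.
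\label{linear}
\end{equation}
Equations (\ref{advect}) and (\ref{linear}) are the complete linearized system. The three independent components of $a_\mu$ are carried along by the flow and act as a source, much as in Goldstein's treatment of ordinary gases \cite{goldstein}. We call the perturbations with $a_\mu=0$ sound waves. Their equation $\mathcal{D}\chi=0$ is the massive equation of Refs.~\cite{bn,bmv}, with mass term $M$.

The purely adiabatic perturbations of Ref.~\cite{bn} have $\delta s=0$ while $\delta(wu_\mu)$ is a gradient. Then $a_\mu$ is a gradient orthogonal to $u^\mu$, so $\mathcal{L}_ua_\mu=0$, and (\ref{advect}) forces $a_\mu=0$ wherever $T\neq0$. An exact treatment must therefore keep $\delta s$.

\subsection{Massless phonons for an arbitrary equation of state}
\label{massless}

For any two functions $\psi$ and $\pi$ the product rule gives Jacobi's identity
\begin{equation}
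\psi\,\mathcal{D}(\psi\pi)=(\psi^2Z^{\mu\nu}\pi_{,\nu})_{;\mu}+\pi\psi\,\mathcal{D}\psi .
\label{jacobi}
\end{equation}
If $\psi$ has no zeros, the Lorentzian metric
\begin{equation}
G_{\mu\nu}=\frac{n\psi^2}{c_{\rm s}w}\,[g_{\mu\nu}-(1-c_{\rm s}^2)u_\mu u_\nu]
\label{G}
\end{equation}
and its inverse $G^{\mu\nu}$ satisfy
\begin{equation}
\sqrt{-G}=\frac{n^2\psi^4}{c_{\rm s}w^2}\sqrt{-g},\qquad
\sqrt{-G}\,G^{\mu\nu}=\sqrt{-g}\,\psi^2Z^{\mu\nu}.
\end{equation}
Thus, if $\mathcal{D}\psi=0$, the equation $\mathcal{D}\chi=0$ is equivalent to $\Box_G(\chi/\psi)=0$. Conversely, if it is equivalent to a massless Klein-Gordon equation for $\chi/\psi$ in any metric, then $\chi/\psi=1$ is a solution and so $\mathcal{D}\psi=0$. What we need is a zero mode of $\mathcal{D}$ that vanishes nowhere.

Let $\xi^\mu$ be a Killing vector of $g_{\mu\nu}$. Equation (\ref{eom}) is built from $\theta$ and $g_{\mu\nu}$ alone, and $\mathcal{L}_\xi$ annihilates the metric and commutes with the covariant derivative. Applying $\mathcal{L}_\xi$ to (\ref{eom}) is therefore the same as linearizing it with $\delta\theta=\mathcal{L}_\xi\theta$. This gives
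\begin{equation}
\mathcal{D}E=0,\qquad E\equiv\xi^\mu\theta_{,\mu}=w\,\xi^\mu u_\mu .
\label{zero}
\end{equation}
Since $u^\mu$ is timelike, $E$ cannot vanish where $\xi^\mu$ is timelike, or null and nonzero. We may then put $\psi=E$, and the conformal factor in (\ref{G}) becomes (\ref{factor}). We have proved the following.

\begin{quote}\em
Let $p(w,s)$ and $f(s)$ be arbitrary, subject to the conditions of section \ref{flow}, and let $\xi^\mu$ be a Killing vector that is timelike or null and has no zeros. On any potential flow, every linear perturbation satisfies (\ref{advect}) and
\begin{equation}
\Box_G\pi=-\frac{c_{\rm s}w^2}{n^2E^3}\Big(\frac nw a^\mu\Big)_{;\mu},
\qquad \pi=\frac{\chi}{E}=\frac{\delta s}{\xi^\mu s_{,\mu}},
\label{main}
\end{equation}
where $G_{\mu\nu}$ is given by (\ref{type}) and (\ref{factor}) and is regular on the whole flow. The sound waves are exactly the solutions of $\Box_G\pi=0$.
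\end{quote}

The field $\pi$ measures how much earlier a given value of the entropy is reached at a given place. In this variable the absence of a mass term extends to all orders. Choose coordinates with $\xi=\partial_t$ and describe the flow locally by $t(\theta,x^i)$, so that $\delta t=-\pi$. The action becomes
\begin{equation}
\int d\theta\,d^3x\,\sqrt{-g}\,|t_{,\theta}|\,p(w,\theta),\qquad
w^2=\frac{g^{00}-2g^{0i}t_{,i}+g^{ij}t_{,i}t_{,j}}{t_{,\theta}^2},
\end{equation}
which contains $t$ only through its derivatives.

\subsection{Uniqueness of the conformal factor}
\label{unique}

We now work in Minkowski spacetime and find all functions $\psi(u^\mu,w,s)$ that satisfy $\mathcal{D}\psi=0$ on every local potential flow. The variables $w$ and $s$ range over open intervals. Write $\theta_\mu$ and $\theta_{\mu\nu}$ for the partial derivatives of $\theta$, regard $\psi$ as a function of $\theta_\mu$ and $\theta$, and let upper indices on $\psi$ denote derivatives with respect to $\theta_\mu$. The equation of motion and the mass term are
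\begin{equation}
Z^{\mu\nu}\theta_{\mu\nu}+\rho_\theta=0,\qquad
M=Z_\theta^{\mu\nu}\theta_{\mu\nu}+\rho_{\theta\theta}.
\label{jet}
\end{equation}
The first equation is hyperbolic, and its Cauchy problem is locally solvable with data on the hyperplane orthogonal to $u^\mu$ at a given point. Hence all values of $\theta$, $\theta_\mu$ and $\theta_{\mu\nu}$ that satisfy it at that point occur in some flow.

By (\ref{zero}), $\mathcal{D}\theta_\lambda=0$. This eliminates the third derivatives from $\mathcal{D}\psi$:
\begin{align}
\mathcal{D}\psi={}&Z^{\mu\nu}\big(\psi^{\kappa\lambda}\theta_{\kappa\mu}\theta_{\lambda\nu}
+2\psi^\lambda_\theta\,\theta_{\lambda\mu}\theta_\nu+\psi_{\theta\theta}\theta_\mu\theta_\nu\big)\nonumber\\
&+\psi_\theta\,(n_w\theta^\mu)_{,\mu}+M(\psi-\psi^\lambda\theta_\lambda).
\label{Dpsi}
\end{align}
Only the first term is quadratic in $\theta_{\mu\nu}$, so it must vanish whenever $Z^{\mu\nu}\theta_{\mu\nu}=0$. Take $\theta_{\mu\nu}=k_\mu l_\nu+l_\mu k_\nu$, where $k$ and $l$ are non-null and orthogonal with respect to $Z^{\mu\nu}$. We obtain
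\begin{equation}
\frac{\psi^{\mu\nu}k_\mu k_\nu}{Z^{\mu\nu}k_\mu k_\nu}
=-\frac{\psi^{\mu\nu}l_\mu l_\nu}{Z^{\mu\nu}l_\mu l_\nu}.
\end{equation}
Any non-null $k$ belongs to an orthogonal triple of non-null covectors, and three numbers that are pairwise opposite must vanish. Hence $\psi^{\mu\nu}=0$, that is, $\psi=\xi^\lambda(\theta)\theta_\lambda+\beta(\theta)$.

In the rest frame of the fluid the components $\theta_{0i}$ are not constrained by (\ref{jet}). They enter (\ref{Dpsi}) only through $2wn_w\theta_{0i}\,d\xi^i/d\theta$. Thus $d\xi^\mu/d\theta$ is parallel to every possible $u^\mu$ and must vanish. The term $\xi^\lambda\theta_\lambda$ is then a zero mode by itself, and it remains to solve $\mathcal{D}\beta=0$.

On an interval where $\beta\neq0$ we may assume $\beta>0$. The field redefinition $d\theta\to d\theta/\beta$, $w\to w/\beta$ in the Lagrangian turns this mode into $\beta=1$, and the condition becomes $M=0$ on all flows. An affine function that vanishes on a hyperplane is a multiple of the function defining the hyperplane. By (\ref{jet}) and (\ref{Z}), the condition therefore holds if and only if there is a function $\Lambda(w,\theta)$ with
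\begin{equation}
n_\theta=\Lambda n,\qquad n_{w\theta}=\Lambda n_w,\qquad \rho_{\theta\theta}=\Lambda\rho_\theta .
\label{Lambda}
\end{equation}
The first two equations give $\Lambda_w=0$. Since $\rho_w=wn_w$, the second gives $\rho_{w\theta\theta}=(\Lambda_\theta+\Lambda^2)\rho_w$, while the third gives $\rho_{w\theta\theta}=\Lambda^2\rho_w$. So $\Lambda$ is constant. Integration yields $p=e^{\Lambda\theta}F(w)-V(\theta)$ with $V''=\Lambda V'$, that is,
\begin{equation}
p=e^{\Lambda\theta}F(w)+p_0\qquad\mbox{or}\qquad p=F(w)+\Gamma\theta,
\label{families}
\end{equation}
with constant $p_0$ and $\Gamma$. Both forms satisfy (\ref{Lambda}). We conclude:

\begin{quote}\em
The only algebraic rescalings that make sound massless on all potential flows in Minkowski spacetime are $\psi=w\,\xi^\mu u_\mu+\beta(\theta)$ with constant $\xi^\mu$. A term $\beta\neq0$ is allowed on an interval of $\theta$ if and only if the redefinition above brings the pressure there to one of the forms (\ref{families}). For every other equation of state, (\ref{factor}) is the only possible conformal factor.
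\end{quote}

In particular, it is (\ref{families}), and not (\ref{special}), that describes the fluids whose phonons are exactly massless with a conformal factor depending on $w$ and $s$ alone.

\subsection{Backgrounds without a timelike symmetry}

The assumption on $g_{\mu\nu}$ cannot simply be dropped, even if nonalgebraic factors are admitted. Take $p=w^2/2-e^\theta$ in a flat Friedmann universe with toroidal slices of volume $\exp(-e^t)$. Then $\theta=t$ solves (\ref{eom}). If $\mathcal{D}$ had a zero mode without zeros, its spatial average $\bar\psi(t)$ would be a solution without zeros of
\begin{equation}
\bar\psi_{,tt}-e^t\bar\psi_{,t}+e^t\bar\psi=0 .
\end{equation}
One solution is $1-e^t$, which vanishes at $t=0$. For any independent solution, the derivative of $\bar\psi/(1-e^t)$ is a nonzero multiple of $\exp(e^t)/(1-e^t)^2$. The integral of this function diverges at both ends of $(-\infty,0)$, so $\bar\psi$ has a zero in that interval. No regular rescaling makes the phonon massless on this flow.

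\section{Analog planar black holes}
\label{planar}

We now look for force-free potential flows in Minkowski spacetime that have a sonic horizon. The flow is along the $z$ axis, with $(u^t,u^z)=(\cosh\alpha,\sinh\alpha)$.

\subsection{Steady flows}

Suppose first that $n$, $w$ and $\alpha$ depend only on $z$. Then $E=\theta_{,t}=w\cosh\alpha$ is constant, and $p_\theta=(n\sinh\alpha)_{,z}$ depends only on $z$. The form $dp=n\,dw+p_\theta\,d\theta$ is closed, so $p_\theta$ is constant. Moreover, $n_{,t}=0$ gives $n_\theta=0$, so that $n_{,z}/n=w_{,z}/(c_{\rm s}^2w)$ and
\begin{equation}
p_\theta=n\cosh\alpha\,\Big(1-\frac{\tanh^2\alpha}{c_{\rm s}^2}\Big)\alpha_{,z}.
\end{equation}
If the flow has a smooth sonic point, this constant vanishes and the particle number is conserved everywhere. The steady profile in section 4 of Ref.~\cite{bn} has a smooth sonic point and does not conserve particle number. It therefore does not solve the equation of motion, a requirement that was left there as a proviso. Related obstructions were found in Refs.~\cite{lsv,agv}.

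We avoid this obstruction by making $n$, $w$ and $u^\mu$ invariant under a boost instead of a time translation.

\subsection{Construction of the flow}

In ingoing coordinates $(v,r)$, the equation to be mimicked is
\begin{equation}
(\Phi\gamma\chi_{,r})_{,r}+(\Phi\chi_{,v})_{,r}+\Phi\chi_{,vr}=0 .
\label{target}
\end{equation}
This is the wave equation of the metric $\gamma\,dv^2-2\,dv\,dr$ with weight $\Phi$. Let $\gamma(r)$ and $\Phi(r)$ be analytic on an open interval containing $[r_0,r_\infty)$. We assume $\gamma(r_0)=0$, $\gamma'(r_0)=2\kappa>0$, $\gamma>0$ for $r>r_0$, and $\Phi(r_0)=1$. We also assume that on $[r_0,r_\infty)$
\begin{equation}
\Phi'>0,\qquad K'<0,\qquad\mbox{where}\quad K=\frac{\gamma\Phi'}{(\Phi-1)\sqrt\Phi}.
\label{hyp}
\end{equation}
Outside the horizon we use $dx=dr/\gamma$ and $\tau=v-x$. A dot denotes $d/dx$, and we write $h=\dot\Phi/\Phi$.

By (\ref{zero}), the two null translations in the $(t,z)$ plane give any planar flow the zero modes $we^{\pm\alpha}$. This suggests reading off $w$ and $\alpha$ from two solutions of (\ref{target}). Fix constants
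\begin{equation}
0<\lambda<\kappa,\qquad 0<c_0<\lambda/\kappa .
\end{equation}
The functions $e^{\pm\lambda v}y_\pm(r)$ solve (\ref{target}) if
\begin{equation}
(\Phi\gamma y_\pm')'\pm\lambda(2\Phi y_\pm'+\Phi'y_\pm)=0 .
\label{ode}
\end{equation}
The Frobenius exponents at $r_0$ are $0$ and $\mp\lambda/\kappa$, so there are unique analytic solutions with $y_\pm(r_0)=1$. The quantities $\sigma_\pm=\mp\dot y_\pm/(\lambda y_\pm)$ obey
\begin{equation}
\dot\sigma_\pm=h(1-\sigma_\pm)\mp\lambda\sigma_\pm(2-\sigma_\pm),\qquad
\frac{\sigma_\pm}{\gamma}\Big|_{r_0}=\frac{\Phi'(r_0)}{2(\kappa\pm\lambda)}.
\label{riccati}
\end{equation}
Just outside the horizon we thus have $0<\sigma_+<\sigma_-<2$. These inequalities persist for all $r>r_0$, because $\dot\sigma_\pm>0$ at $\sigma_\pm=0$, $\dot\sigma_\pm<0$ at $\sigma_\pm=2$, and $\dot\sigma_->\dot\sigma_+$ when $0<\sigma_+=\sigma_-<2$. In particular, $y_\pm$ stay positive.

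We define the enthalpy and the rapidity by
\begin{equation}
w=\sqrt{y_+y_-},\qquad \alpha=\lambda v+\frac12\ln\frac{y_+}{y_-},
\end{equation}
and abbreviate
\begin{equation}
\epsilon=\frac{\sigma_--\sigma_+}{2},\qquad
\Delta=1-\frac{\sigma_++\sigma_-}{2},\qquad \zeta=\Phi w\epsilon .
\end{equation}
Then $\dot w=\lambda\epsilon w$ and $d\alpha=\lambda(d\tau+\Delta\,dx)$, and (\ref{riccati}) becomes
\begin{equation}
\dot\Delta=-(h+2\lambda\epsilon)\Delta,\qquad
\dot\epsilon=\lambda(1-\Delta^2-\epsilon^2)-h\epsilon .
\label{system}
\end{equation}
Since $\Delta=w=\Phi=1$ at $r_0$, it follows that
\begin{equation}
\Phi w^2\Delta=1,\qquad \dot\zeta=\lambda\Phi w(1-\Delta^2).
\label{wronskian}
\end{equation}

Next we define the particle number density $n>0$ by
\begin{equation}
n^2=c_0^2+\int_{r_0}^r\Phi^2\,(w^2)'\,dr .
\label{density}
\end{equation}
We have $w'=\lambda w\epsilon/\gamma>0$, also at $r_0$, so $n$ is an analytic function of $w$. The fluid is specified by
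\begin{equation}
p=F(w)-s,\qquad \frac{dF}{dw}=n,\qquad f=1 .
\label{eos}
\end{equation}
It has $\theta=s$ and $T=1/n>0$, and it belongs to the second family in (\ref{families}). Equation (\ref{density}) gives $n\,dn=\Phi^2w\,dw$, so by (\ref{thermo})
\begin{equation}
c_{\rm s}=\frac{n}{\Phi w}.
\label{speed}
\end{equation}
For $r\geq r_0$ we have $n^2\leq c_0^2+\Phi^2(w^2-1)<\Phi^2w^2$, and therefore $0<c_{\rm s}<1$. Differentiation, with the help of (\ref{wronskian}) and (\ref{density}), also verifies the first integral
\begin{equation}
n^2-\zeta^2+w^{-2}=1+c_0^2 .
\label{integral}
\end{equation}
As $w\geq1$, this shows that $b\equiv n-\zeta=\Phi w(c_{\rm s}-\epsilon)$ is positive.

Finally, we define the laboratory coordinates by
\begin{equation}
t=\frac{\sinh\alpha}{w}-b\cosh\alpha,\qquad
z=\frac{\cosh\alpha}{w}-b\sinh\alpha .
\label{map}
\end{equation}

\subsection{Equation of motion and analog metric}

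Let $u=\cosh\alpha\,dt-\sinh\alpha\,dz$ be the velocity one-form, and let $e=\cosh\alpha\,dz-\sinh\alpha\,dt$. From (\ref{map}) and (\ref{wronskian})--(\ref{speed}) we find
\begin{align}
u&=\frac{d\alpha}{w}-db=\frac{\lambda\Phi w}{c_{\rm s}}\big[c_{\rm s}\Delta\,d\tau+(c_{\rm s}-\epsilon)\,dx\big],
\label{uform}\\
e&=d\Big(\frac1w\Big)-b\,d\alpha=-\lambda\Phi w\big[(c_{\rm s}-\epsilon)\,d\tau+c_{\rm s}\Delta\,dx\big].
\label{eform}
\end{align}
Consequently
\begin{equation}
c_{\rm s}^2u^2-e^2=\omega(r)\,(\gamma\,dv^2-2\,dv\,dr),
\label{conformal}
\end{equation}
\begin{equation}
\omega=(\lambda\Phi w)^2\,(c_{\rm s}\Delta+c_{\rm s}-\epsilon)\,\frac{\epsilon-c_{\rm s}(1-\Delta)}{\gamma}.
\label{omega}
\end{equation}
Appendix \ref{positive} shows that $\omega>0$ on $[r_0,r_\infty)$. This also gives $bw=(c_{\rm s}-\epsilon)/\Delta\leq c_{\rm s}<1$.

All our functions of $v$ and $r$ are analytic at $r_0$. The identities written in these coordinates, and the inequalities $\omega>0$, $w'>0$, $0<c_{\rm s}<1$ and $0<bw<1$, therefore hold on $(r_1,r_\infty)$ for some $r_1<r_0$.

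We check first that (\ref{map}) is a change of coordinates. By (\ref{uform}) and (\ref{eform}),
\begin{equation}
dt\wedge dz=u\wedge e=\tfrac12\,d(b^2-w^{-2})\wedge d\alpha,
\label{volume}
\end{equation}
and this is nonzero because (\ref{conformal}) is nondegenerate. Hence $z^2-t^2=w^{-2}-b^2>0$ is strictly monotonic in $r$. At fixed $r$, a shift of $v$ is a boost. The map is thus a diffeomorphism onto a boost-invariant open part of the wedge $z>|t|$.

The form $wu=d\alpha-w\,db$ is exact, so the flow is potential, with
\begin{equation}
\theta=\alpha-\int w\,b'\,dr .
\end{equation}
The divergence of the particle current follows from
\begin{equation}
(nu^\mu)_{,\mu}\,dt\wedge dz=d(ne)=-d(nb)\wedge d\alpha .
\end{equation}
By (\ref{integral}), the quantity $2nb-(b^2-w^{-2})=n^2-\zeta^2+w^{-2}$ is constant. Comparison with (\ref{volume}) gives $(nu^\mu)_{,\mu}=-1=p_\theta$, which is the equation of motion (\ref{eom}).

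For the boost $\xi=z\partial_t+t\partial_z=\lambda^{-1}\partial_v$ we have $E=1$. By (\ref{speed}) and (\ref{conformal}), the metric of section \ref{massless} is
\begin{equation}
G_{\mu\nu}dx^\mu dx^\nu=\Phi\,\big[\omega\,(\gamma\,dv^2-2\,dv\,dr)-d\mathbf{x}_\perp^2\big].
\label{bh}
\end{equation}
Since $\partial_v$ is future directed, this is a planar BH with horizon $r=r_0$ and surface gravity $\kappa$. For waves independent of $\mathbf{x}_\perp$ the function $\omega$ drops out of $\Box_G\chi=0$, which reduces to (\ref{target}). We arrive at the following result.

\begin{quote}\em
For every equation (\ref{target}) satisfying the assumptions stated with (\ref{hyp}), there is a nonisentropic fluid with a Poincar\'e invariant Lagrangian, and an exact force-free flow of that fluid with $0<c_{\rm s}<1$, whose longitudinal sound waves obey (\ref{target}) on the entire exterior and across the horizon.
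\end{quote}

The condition $K'<0$ is used only to keep $\omega$ positive far from $r_0$. Without it the result still holds in a neighborhood of the horizon. Note also that $p$ and $\rho$ change linearly with $v$, while $p+\rho$ does not. The energy-momentum tensor is thus not stationary, and there is no conflict with Ref.~\cite{agv}.

\subsection{Planar AdS$_5$ and Schwarzschild black holes}

The metric of a planar AdS$_5$ BH is proportional to $r^{-2}(\gamma\,d\tau^2-dr^2/\gamma-d\mathbf{x}^2)$, with $\gamma=1-r^4$, the horizon at $r_0=-1$ and the boundary at $r_\infty=0$. A massless scalar with zero transverse momentum obeys (\ref{target}) with $\Phi=|r|^{-3}$. On the 3+1 dimensional slice considered in Refs.~\cite{hossenfelder,bn} one has $\Phi=|r|^{-2}$. In these two cases, respectively,
\begin{equation}
K=3\sqrt{|r|}\,\Big(1+\frac{|r|^3}{1+|r|+r^2}\Big),\qquad K=2(1+r^2).
\end{equation}
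Both have a positive derivative with respect to $|r|$, so (\ref{hyp}) holds up to the boundary.

For a Schwarzschild BH of unit radius, $\gamma=1-1/r$. Perturbations with spin $j=0,1,2$ and multipole $\ell\geq j$ (axial ones for $j=2$) obey the Regge-Wheeler equation
\begin{equation}
\Psi_{,\tau\tau}-\Psi_{,xx}+V\Psi=0,\qquad
V=\gamma\Big[\frac{\ell(\ell+1)}{r^2}+\frac{1-j^2}{r^3}\Big].
\label{rw}
\end{equation}
Following Ref.~\cite{akz}, we use the static solution that is regular at the horizon. In terms of a Jacobi polynomial it is
\begin{equation}
R=r^{j+1}P^{(0,2j)}_{\ell-j}(2r-1),\qquad R(1)=1 .
\end{equation}
The substitution $\Psi=R\chi$ turns (\ref{rw}) into (\ref{target}) with $\Phi=R^2$.

All zeros of $R$ lie in $[0,1)$, so $\Phi$ is a polynomial in $r-1$ with positive coefficients. For $r\geq1$, therefore, $\Phi'>0$, and $(\Phi-1)/(r-1)$ is positive and increasing. The function $V/(r-1)$ is positive and has derivative $-[3\ell(\ell+1)r+4(1-j^2)]/r^5<0$. Hence $H=V/(\Phi-1)$, regarded as a function of $\Phi\geq1$, has a negative derivative. From $\ddot R=VR$ we get $\dot R^2=\int_1^\Phi V\,d\Phi$, so that
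\begin{equation}
K^2=\frac{4\dot R^2}{(\Phi-1)^2}=4\int_0^1\eta\,H\big(1+\eta(\Phi-1)\big)\,d\eta .
\end{equation}
This shows that $K'<0$ for $r\geq1$. Every Regge-Wheeler equation is thus the exact equation of longitudinal sound in a force-free flow.

\section{Conclusions}
\label{conclude}

In a stationary spacetime, nonisentropic potential flows admit the same description as isentropic ones: sound is a massless scalar field in a metric of the type (\ref{type}) that is algebraic in the fluid variables. No special equation of state is required and no perturbation is neglected. In Minkowski spacetime the conformal factor must be (\ref{factor}), unless the pressure has one of the forms (\ref{families}).

Giving up particle number conservation also allows a regular planar sonic horizon without any external force. The flows constructed here reproduce the radial wave equations of Schwarzschild and planar AdS$_5$ black holes exactly.

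This application has limits. The function $\omega$ in (\ref{bh}) cannot be prescribed, so we reproduce one radial equation at a time and not the full BH metric. The equation of state is designed for the target, and although $p+\rho>0$ everywhere, $p$ and $\rho$ separately have no fixed sign. Whether a force-free potential flow can reproduce the full Schwarzschild metric across the horizon is left open.

\appendix
\section{Positivity of $\omega$}
\label{positive}

The factor $c_{\rm s}\Delta+c_{\rm s}-\epsilon$ in (\ref{omega}) is positive, because $\Delta>0$ and $b>0$. With $Y=\zeta/(1-\Delta)$, the last factor is
\begin{equation}
\frac{\epsilon-c_{\rm s}(1-\Delta)}{\gamma}=\frac{\sigma_++\sigma_-}{2\gamma}\,\frac{Y-n}{\Phi w}.
\end{equation}
It therefore suffices to prove $Y>n$ on $[r_0,r_\infty)$. The function $Y$ is positive there, and (\ref{riccati}) gives $Y(r_0)=\lambda/\kappa>c_0=n(r_0)$. We show that $Y^2-n^2$ increases with $r$.

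Put
\begin{equation}
P_\pm=h/\sigma_\pm,\qquad D=P_+-P_-,\qquad S=P_++P_-,\qquad W=4\lambda-D .
\end{equation}
These functions are analytic at $r_0$, where $P_\pm=2(\kappa\pm\lambda)$. We have $D>0$ because $\sigma_+<\sigma_-$. Using (\ref{system}) and (\ref{wronskian}), together with $n\dot n=\lambda\Phi w\zeta$, $(1-\Delta)^2-\epsilon^2=\sigma_+\sigma_-$ and $2h\epsilon=\sigma_+\sigma_-D$, we find
\begin{equation}
\frac{d}{dx}(Y^2-n^2)=\frac{Y\sigma_+\sigma_-}{w(1-\Delta)^2}\,W .
\label{monotone}
\end{equation}
It remains to show that $W>0$ for $r>r_0$.

Let $k=\ddot\Phi/\dot\Phi$. Equation (\ref{riccati}) gives
\begin{equation}
\dot P_\pm=P_\pm(k\pm2\lambda-P_\pm)\mp\lambda h .
\label{P}
\end{equation}
The function $S_0=2\dot\Phi/(\Phi-1)$ satisfies $\dot S_0=S_0(k-S_0/2)$. Define
\begin{equation}
U=S-S_0,\qquad Q=S_0+h-2k=-2\gamma K'/K .
\end{equation}
By (\ref{hyp}), $Q>0$ for $r>r_0$ and $Q'(r_0)>0$. The difference and the sum of equations (\ref{P}) take the form
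\begin{equation}
\dot W=(k-S)W+2\lambda(U+Q),\qquad
\dot U=\Big(k-\frac{S+S_0}{2}\Big)U+\frac{D}{2}\,W .
\label{coop}
\end{equation}

At $r_0$ we have $k=2\kappa$, $S=S_0=4\kappa$, $D=4\lambda$ and $W=U=Q=0$. At first order in $r-r_0$, equations (\ref{coop}) read $2\kappa W'=\lambda(U'+Q')$ and $2\kappa U'=\lambda W'$. Hence
\begin{equation}
W'(r_0)=\frac{2\kappa\lambda\,Q'(r_0)}{4\kappa^2-\lambda^2}>0,\qquad U'(r_0)>0,
\end{equation}
and both $W$ and $U$ are positive just outside the horizon.

Suppose there is a first point $r>r_0$ at which one of them vanishes. Its derivative there cannot be positive. But if $W=0$ and $U\geq0$, then (\ref{coop}) gives $\dot W>0$, and if $U=0$ and $W>0$, it gives $\dot U>0$. Both cases are impossible. Thus $W>0$ for all $r>r_0$, and (\ref{monotone}) yields $Y>n$ and $\omega>0$.

\end{document}
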